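# A short proof of the integrability of the Lotka–Volterra systems LV(n,k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damianou, Evripidou, Kassotakis and Vanhaecke proved that the reductions LV(n,k) of the Bogoyavlenskij–Itoh systems are Liouville integrable and non-commutatively integrable of rank $k+1$. We give a short proof of their full theorem, with the same first integrals, assuming no earlier integrability result. After a reordering of the variables, each rational integral is the Casimir of a smaller system, obtained by adding up adjacent variables. Independence of all the integrals is read off from a four-line table of leading monomials.

## 1. The theorem

Fix integers $k\ge0$ and $n>2k+1$, and put $m=n-2k\ge2$. Let $A$ be the skew-symmetric $n\times n$ matrix whose entries for $i<j$ are
$$A_{ij}=\begin{cases}+1,& j-i<n-k,\\ -1,& j-i\ge n-k.\end{cases}$$
The system LV(n,k) is $\dot x_i=\sum_jA_{ij}x_ix_j$ on $\mathbb R^n$. It is Hamiltonian, with Poisson bracket $\{x_i,x_j\}=A_{ij}x_ix_j$ and Hamiltonian $H=x_1+\dots+x_n$. Functions *commute* if their bracket vanishes. *Independent* always means independent on a dense open set.

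**The polynomial integrals.** Let $C_i$ be the circulant matrix of size $2i+1$ whose first row consists of $0$, then $i$ entries $+1$, then $i$ entries $-1$. For $I\subset\{1,\dots,n\}$, let $A_I$ be the corresponding principal submatrix, and let $x_I=\prod_{p\in I}x_p$. Put
$$K_i=\sum_{I:\ A_I=C_i}x_I\qquad(0\le i\le k),$$
so that $K_0=H$. The matrix $A$ is the upper left corner of $C_{n-k-1}$. Hence the $K_i$ are the restrictions to $\mathbb R^n$ of Itoh's integrals of LV(2n−2k−1, n−k−1), which are given by the same formula. They are the functions $K_i^{(n,k)}$ of [3].

**The rational integrals.** Put $z_j=x_{k+j}$ for $1\le j\le m$, and
$$P=x_1\cdots x_k\,x_{n-k+1}\cdots x_n,\qquad s_j=z_1+\dots+z_j,\qquad t_j=z_{j+1}+\dots+z_m.$$
With empty products equal to $1$, define
$$f_j=P\,s_j\,\frac{z_{j+2}z_{j+4}\cdots z_m}{z_{j+1}z_{j+3}\cdots z_{m-1}}\qquad(1\le j\le m,\ \ j\equiv m \bmod 2),$$
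$$g_j=P\,t_j\,\frac{z_1z_3\cdots z_{j-1}}{z_2z_4\cdots z_j}\qquad(2\le j\le m-2,\ \ j\text{ even}).$$
Let $r=\lceil m/2\rceil=\lfloor (n+1)/2\rfloor-k$. Let $H_1,\dots,H_{r-1}$ be the $f_j$ with $j<m$, in order of increasing $j$. Let $H_r,\dots,H_{m-2}$ be the $g_j$, in order of decreasing $j$. These are the functions $H_\ell^{(n,k)}$ of [3], namely the pullbacks under $x\mapsto(Pz_1,\dots,Pz_m)$ of the rational integrals of LV(m,0) found in [9].

**Theorem** ([3, Theorem 1.1]).

1. *LV(n,k) is non-commutatively integrable of rank $k+1$. Precisely, the $n-k-1$ functions*
$$K_0,\dots,K_k,\ H_1,\dots,H_{m-2}\tag{1}$$
*are independent, and $K_0,\dots,K_k$ commute with all of them and have independent Hamiltonian vector fields.*

2. *LV(n,k) is Liouville integrable. Precisely, the functions $K_0,\dots,K_k,H_1,\dots,H_{r-1}$ are independent and commute pairwise, and their number is $n$ minus half the rank of the Poisson structure.*

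### Previous work

The Bogoyavlenskij–Itoh system, which is the case $n=2k+1$, is Liouville integrable by [2, 7, 8]. It can also be treated by the Lenard–Magri method [10], as was done by Veselov and Shabat [11] and by Evripidou, Kassotakis and Vanhaecke [4]. The case $k=0$ is due to van der Kamp, Kouloukas, Quispel, Tran and Vanhaecke [9].

The only proof of the full theorem that I know is the original one [3]. It imports the commutativity of the $K_i$ from [8], and the commutativity and independence results for $k=0$ from [9]. Its longest part proves the independence of (1) by studying the Jacobian at $(1,\dots,1)$. That part requires a series of bijections, two recurrences for counting functions, and inductions with binomial identities. The later extension to deformed systems [5] deduces its independence statement from the undeformed one.

### What is new

The contribution is the proof, which differs from that of [3] in three ways.

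* The enumeration is replaced by a monomial order in which the integrals, or simple quotients of them, form a triangular system (Section 5).
* The required commutation relations for the rational integrals all follow from one observation: each is a Casimir of a smaller system (Section 3). Like the independence argument, this treats both parities of $n$ together.
* The results imported in [3] are no longer assumed. The case $k=0$ is included in the argument, and the commutativity of the $K_i$ is proved in Section 4.

Several of the tools are known. Adding up variables that interact identically with all the others appears as decloning in [6], and is related to the graph embeddings of [12]. The signs in Section 2 express the familiar switching of a transitive tournament (see [1]). Section 4 is a direct verification of the Lenard–Magri recursion of [11, 4]. The leading-monomial criterion is standard, and the final rank argument follows [3]. Everything used is proved below.

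## 2. Reordering the variables

Call a sequence of functions $(w_1,\dots,w_d)$ a **chain** with signs $\varepsilon_1,\dots,\varepsilon_d\in\{\pm1\}$ if
$$\{w_p,w_q\}=\varepsilon_p\varepsilon_q\,w_pw_q\qquad(p<q).$$
Its matrix is $B_{pq}=\varepsilon_p\varepsilon_q\operatorname{sgn}(q-p)$. A subsequence of a chain is a chain. By bilinearity, *replacing consecutive terms of equal sign by their sum, with that sign, again gives a chain.*

**Lemma 1.** *For a chain of odd length $d$:*

(a) *the Casimir monomial $w_1^{\varepsilon_1}w_2^{-\varepsilon_2}w_3^{\varepsilon_3}\cdots w_d^{\varepsilon_d}$ commutes with every $w_p$;*

(b) *all row sums of $B$ vanish if and only if the signs alternate.*

*Proof.* For any vector $e$ we have $\varepsilon_p(Be)_p=\sum_{q>p}\varepsilon_qe_q-\sum_{q<p}\varepsilon_qe_q$, and so
$$\varepsilon_p(Be)_p-\varepsilon_{p+1}(Be)_{p+1}=\varepsilon_pe_p+\varepsilon_{p+1}e_{p+1}.$$
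Thus $Be=0$ forces $\varepsilon_{p+1}e_{p+1}=-\varepsilon_pe_p$ for all $p<d$. Conversely, this condition gives $(Be)_1=0$ because $d-1$ is even, and hence $Be=0$. So $\ker B$ is spanned by $(\varepsilon_1,-\varepsilon_2,\dots,\varepsilon_d)$.

Part (a) follows because $\{w_p,w^e\}=(Be)_p\,w_pw^e$ for $w^e=\prod_q w_q^{e_q}$. Part (b) follows because the row sums vanish exactly when $(1,\dots,1)\in\ker B$. ∎

Now interleave the first $k$ and the last $k$ variables:
$$(u_1,u_2,\dots,u_{2k})=(x_1,\,x_{n-k+1},\,x_2,\,x_{n-k+2},\,\dots,\,x_k,\,x_n).$$
Then $P=u_1\cdots u_{2k}$, and
$$(u_1,\dots,u_{2k},z_1,\dots,z_m)\ \text{ is a chain with signs }\ (\underbrace{+,-,\dots,+,-}_{2k},\underbrace{+,\dots,+}_{m}).\tag{2}$$

Indeed, the variables of sign $+$ are $x_1,\dots,x_{n-k}$, in their original order, and $A_{ij}=1$ for $i<j$ within this group. The same holds for the variables $x_{n-k+1},\dots,x_n$ of sign $-$. For a mixed pair $x_i$, $x_{n-k+j}$, we have $A_{i,n-k+j}=-1$ exactly when $i\le j$, that is, exactly when $x_i$ comes first in (2). So the bracket of the earlier variable with the later one has coefficient $-1$ in either case.

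Put $N=2k+1$ and $u_N=z_1+\dots+z_m$. Call a set of integers *alternating* if its elements, in increasing order, alternate in parity. Write $u_J=\prod_{p\in J}u_p$.

**Lemma 2.** *$K_i$ is the sum of $u_J$ over all alternating sets $J\subset\{1,\dots,N\}$ of size $2i+1$. In particular, $K_k=Pu_N=f_m$.*

*Proof.* Read cyclically from the diagonal, each row of $C_{n-k-1}$ consists of $0$, then a run of $+1$'s, then a run of $-1$'s. Principal submatrices inherit this property, with possibly empty runs. Hence, for $|I|=2i+1$, we have $A_I=C_i$ if and only if all row sums of $A_I$ vanish.

The latter condition does not depend on the order of the variables. By Lemma 1(b), it says that the chosen variables have alternating signs in (2). Such a choice contains at most one $z_j$, and any $z_j$ serves equally well. Summing over $j$ replaces $z_j$ by $u_N$. ∎

## 3. The rational integrals are Casimirs

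**Proposition 3.** *Each $f_j$ and each $g_j$ commutes with every $K_i$. The $f_j$ commute with each other.*

*Proof.* Adding up the first $j$, or the last $m-j$, of the $z$'s in (2) gives the chains
$$(u_1,\dots,u_{2k},\,s_j,\,z_{j+1},\dots,z_m)\qquad\text{and}\qquad(u_1,\dots,u_{2k},\,z_1,\dots,z_j,\,t_j).$$
For $j\equiv m \bmod 2$, the first has odd length and its Casimir monomial is $f_j$. For even $j$, the second has odd length and its Casimir monomial is $g_j$. By Lemma 1(a), each of these monomials commutes with every rational function of the terms of its chain.

By Lemma 2, every $K_i$ is a polynomial in the terms of either chain. Also, every $f_l$ with $l\ge j$ is a rational function of the terms of the first chain. ∎

## 4. The polynomial integrals commute

**Proposition 4.** *$\{K_i,K_j\}=0$ for $0\le i,j\le k$.*

*Proof.* We work with polynomials in $u_1,\dots,u_N$, write $\partial_p=\partial/\partial u_p$, and read the index $p$ modulo $N$. We claim that
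$$\{u_p,K_i\}=(\partial_{p+1}-\partial_{p-1})K_{i+1}\qquad(0\le i<k).\tag{3}$$

The sequence $(u_1,\dots,u_N)$ is a chain with alternating signs. Since $N$ is odd, this gives $\{u_p,u_{p+d}\}=(-1)^du_pu_{p+d}$ for all $p$ and all $0<d<N$. Also, a set of odd size is alternating exactly when all its cyclic gaps are odd. So both the bracket and the $K_i$ are invariant under $u_p\mapsto u_{p+1}$, and it suffices to prove (3) for $p=N$.

Consider three sums of $u_J$ over alternating sets $J\subset\{1,\dots,2k\}$:

* $E$, over sets of size $2i+1$ that begin and end with an even number;
* $O$, over sets of size $2i+1$ that begin and end with an odd number;
* $R$, over sets of size $2i+2$ that begin with an even number and end with an odd one.

For each term $u_J$ of $K_i$ we have
$$\{u_N,u_J\}=u_Nu_J\sum_{q\in J\setminus\{N\}}(-1)^q.$$
The sum is $0$ if $N\in J$, and $(-1)^{\min J}$ otherwise. Hence $\{u_N,K_i\}=u_N(E-O)$. On the other hand, separating the terms of $K_{i+1}$ according to whether they contain $u_N$ gives
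$$\partial_1K_{i+1}=u_NE+R,\qquad \partial_{2k}K_{i+1}=u_NO+R.$$
Subtracting proves (3).

The form $\langle F,G\rangle=\sum_p\partial_pF\cdot(\partial_{p+1}-\partial_{p-1})G$ is skew-symmetric. By (3), $\{F,K_j\}=\langle F,K_{j+1}\rangle$ for $j<k$. Therefore, for $i>0$ and $j<k$,
$$\{K_i,K_j\}=\langle K_i,K_{j+1}\rangle=-\langle K_{j+1},K_i\rangle=-\{K_{j+1},K_{i-1}\}=\{K_{i-1},K_{j+1}\}.$$
If $i>j$, applying this $i-j$ times gives $\{K_i,K_j\}=\{K_j,K_i\}$, so the bracket vanishes. ∎

## 5. Independence

Order the variables as
$$(v_1,\dots,v_n)=(u_1,\dots,u_{2k},\ z_1,z_2,\ z_4,z_3,\ z_6,z_5,\ \dots),\tag{4}$$
omitting any $z_j$ with $j>m$. Thus each $z_j$ with odd $j\ge3$ comes after $z_{j-1}$, and after $z_{j+1}$ if that exists.

The *leading monomial* of a nonzero polynomial is its lexicographically largest monomial, with earlier variables taking priority. The leading monomial of a quotient is the quotient of the leading monomials. If the leading monomial of a rational function is not $1$, call the last variable occurring in it the *pivot* of the function.

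**Lemma 5.** *Rational functions with distinct pivots are independent.*

*Proof.* Choose an integer $D$ larger than the degrees of all the numerators and denominators. Put $v_p=\tau^{D^{n-p}}$ and let $\tau\to+\infty$. Each numerator and denominator is then dominated by its leading term. So, for each of the functions $\varphi$, the quantity $(v_p/\varphi)\,\partial\varphi/\partial v_p$ tends to the exponent of $v_p$ in the leading monomial of $\varphi$.

The exponent vectors have their last nonzero entries in distinct positions, so they are linearly independent. Hence some maximal minor of the Jacobian is a nonzero rational function. ∎

**Proposition 6.** *The functions (1) are independent.*

*Proof.* In the order (4), every $s_j$ has leading monomial $z_1$. For even $j$ with $2\le j\le m-2$, the leading monomial of $t_j$ is $z_{j+2}$. Together with Lemma 2, this gives the following table.

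| Function | Leading monomial | Pivot |
|---|---|---|
| $K_i$, for $i<k$ | $u_1u_2\cdots u_{2i+1}$ | $u_{2i+1}$ |
| $K_k$ | $Pz_1$ | $z_1$ |
| $g_j$ | $Pz_{j+2}\,\dfrac{z_1z_3\cdots z_{j-1}}{z_2z_4\cdots z_j}$ | $z_{j+2}$ |
| $\dfrac{f_j}{f_{j+2}}=\dfrac{s_j\,z_{j+2}}{s_{j+2}\,z_{j+1}}$, for $j<m$ | $\dfrac{z_{j+2}}{z_{j+1}}$ | whichever of $z_{j+1},z_{j+2}$ has odd index |

The pivots in the third row are $z_4,z_6,\dots$, and those in the fourth row are $z_3,z_5,\dots$. So all pivots are distinct, and the $n-k-1$ functions in the table are independent by Lemma 5.

Since $f_m=K_k$, they are rational expressions in the $n-k-1$ functions (1). By the chain rule, the functions (1) are independent too. ∎

## 6. Proof of the theorem

Propositions 3, 4 and 6 give all the required commutation relations and the independence of the functions. Since $K_0=H$, these functions are first integrals. It remains to find the rank of the Poisson structure and to check the vector fields.

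Modulo $2$, a principal submatrix of $A$ of even size is the identity plus the all-ones matrix. Its square is the identity modulo $2$, so its determinant is odd. As $A$ is skew-symmetric, it has rank $2\lfloor n/2\rfloor$. Off the coordinate hyperplanes, the Poisson matrix $(A_{ij}x_ix_j)$ has the same rank. The list in part 2 has $k+r=n-\lfloor n/2\rfloor$ members, which proves part 2.

If $n$ is even, the Poisson matrix is generically invertible, so the independent functions $K_0,\dots,K_k$ have independent Hamiltonian vector fields.

If $n$ is odd, then $m\ge3$, so $H_1=f_1$ belongs to (1). It is the Casimir monomial of the whole chain (2). Hence $dH_1$ generically spans the kernel of the Poisson matrix. By Proposition 6, $dK_0,\dots,dK_k$ are independent modulo $dH_1$, so their Hamiltonian vector fields are again independent. This proves part 1. ∎
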